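\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notes}[thm]{Notes}
\newtheorem{eg}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\strut\hfill$\blacksquare$\medbreak}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}_n}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Ln}{\mathfrak{L}_n}
\newcommand{\fS}{\mathfrak{S}_{\omega,\Lambda}}
\newcommand{\fn}{\mathbb{F}_n^+}
\newcommand{\fom}{\mathbb{F}_\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
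\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Row contractions without invariant subspaces]{On the Brown--Chevreau--Pearcy theorem in noncommutative multivariable operator theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A contraction with an isometric $H^\infty$ functional calculus has non-trivial invariant subspaces, and is even reflexive. Kennedy proved the analogue in $n\geq2$ noncommuting variables for row isometries. We show that it fails for row contractions. There is a co-invariant subspace $\H$ of Fock space such that compression to $\H$ is a complete isometry and a weak-$*$ homeomorphism on the noncommutative analytic Toeplitz algebra, and yet has range dense in $\B(\H)$ for the weak operator topology. In particular, a proper weak-$*$ closed subalgebra of $\B(\H)$ can be weakly dense. The construction uses periodic weighted shifts on finite graphs. By contrast, the noncommutative bilateral weighted shifts of Kribs are always reflexive, although not always hyper-reflexive.
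\end{abstract}

\maketitle

In \cite{Kribs}, Kribs introduced bilateral weighted shifts in several noncommuting variables, determined their reducing subspaces, and asked when the algebras they generate are reflexive. His question is part of a larger one: which of the theorems that supply invariant subspaces for a single contraction remain true in noncommuting variables? For isometries the answer is known, and it is positive. For contractions the central one-variable theorem is that of Brown, Chevreau and Pearcy. We prove that its noncommutative analogue is false, even for row contractions whose defect has rank one. We also answer Kribs's reflexivity question.

The first section reviews the background. In the second we define a family of finite-dimensional weighted shifts and prove three estimates for them. The third contains the main theorem. The last section returns to bilateral shifts and lists some problems.

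\section{Introduction}\label{S:intro}

Let $\fn$ be the free semigroup on the letters $1,\ldots,n$, with unit $\phi$; throughout, $n$ is finite. For a tuple $T=(T_1,\ldots,T_n)$ and a word $w=i_1\cdots i_m$, put $T_w=T_{i_1}\cdots T_{i_m}$ and $\|T\|=\|\sum_iT_iT_i^*\|^{1/2}$. The tuple is a \emph{row contraction} if $\|T\|\leq1$, and a \emph{row isometry} if $T_i^*T_j=\delta_{ij}I$. The basic row isometry is given by $L_i\xi_w=\xi_{iw}$ on the Fock space $\F=\ell^2(\fn)$. The unital algebra it generates, closed in the weak operator topology (\wot), is the noncommutative analytic Toeplitz algebra $\Ln$.

We say that $T$ has an \emph{isometric functional calculus} if $L_i\mapsto T_i$ extends to a unital, weak-$*$ continuous, isometric homomorphism of $\Ln$. By the Krein--\v Smulian theorem, this map is then a weak-$*$ homeomorphism onto the unital weak-$*$ closed algebra $\fA_T$ generated by $T$.

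For $n=1$ we have $\mathfrak{L}_1=H^\infty$, and these contractions form the class $\mathbb{A}$ of the dual algebra theory begun by S.~Brown \cite{Brown}. Every such contraction has a non-trivial invariant subspace. This is the core of the theorem of Brown, Chevreau and Pearcy \cite{BCP} on contractions whose spectrum contains the circle. Bercovici \cite{Ber} and Chevreau \cite{Ch} showed that every weak-$*$ continuous functional on $\fA_T$ is a vector functional, and Brown and Chevreau \cite{BC} showed that $\fA_T$ is reflexive. Versions for commuting tuples with rich spectrum may be found in \cite{Esch}.

For $n\geq2$, the algebra $\Ln$ is reflexive by Arias and Popescu \cite{AP}, and hyper-reflexive by Davidson and Pitts \cite{DP}. Kennedy \cite{Ken1,Ken2} brought dual algebra methods to the subject. His results show that if a row \emph{isometry} has an isometric functional calculus, then $\fA_T$ is \wot-closed and hyper-reflexive. Together with \cite{FK}, this settled questions of Davidson, Katsoulis and Pitts \cite{DKP}. Weak-$*$ continuity matters here: Read \cite{Read} found a row isometry that generates $\B(\H)$ as a \wot-closed algebra, and Davidson \cite{Dav} showed that it does so as a weak-$*$ closed algebra too.

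It is natural to expect that Kennedy's theorem extends from isometries to contractions, as in one variable. We show that it does not.

\medskip
\noindent\emph{For each $n\geq2$ there is a row contraction $T$, with $I-\sum_iT_iT_i^*$ of rank one, whose functional calculus is completely isometric and whose algebra $\fA_T$ is \wot-dense in $\B(\H)$.}
\medskip

\noindent Such a tuple has no non-trivial joint invariant subspace, and all three of the one-variable results above fail for it.

The theorem also separates the two weak topologies. Loebl and Muhly \cite{LM} gave a nonselfadjoint weak-$*$ closed algebra whose \wot-closure is a von Neumann algebra, and Davidson, Li and Pitts \cite{DLP} discussed whether a row isometry could behave in this way. We are not aware of an earlier example in which the closure is $\B(\H)$. The transitive algebra recently constructed in \cite{OAI} is \wot-closed and proper, so it is of a different kind, and we do not use it.

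The proof rests on the following observation. If the functional calculus is isometric, the Hahn--Banach theorem approximates every normal functional of norm one by convex combinations of vector functionals. The one-variable theory merges such a combination into a single vector functional. We construct tuples of matrices, of size about $d$, for which this is impossible. A single vector detects that the space is finite-dimensional after about $d$ steps, whereas the normalized trace needs about $d^2$ steps. We damp the tuple so that its powers die out after about $d^{3/2}$ steps.

Some of the tools have precedents. Approximating finite rank operators by polynomials of high degree goes back to \cite{Read,Dav}. The powers of the map $X\mapsto\sum_iT_iXT_i^*$ were used by Augat, Jury and Pascoe \cite{AJP} to study interpolation near the boundary of the row ball. The function $g$ in Proposition~\ref{kill} is a noncommutative Herglotz transform of the kind used in \cite{JM}.

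\section{Queue Shifts}\label{S:queue}

From now on $n\geq2$. We write $xy^*$ for the operator $z\mapsto(z,y)x$, and $\tr$ for the unnormalized trace.

We recall some standard facts. An element $f\in\Ln$ has Fourier coefficients $f_w=(f\xi_\phi,\xi_w)$, and $\|f\|_2:=(\sum_w|f_w|^2)^{1/2}\leq\|f\|$. The functional $f(0):=f_\phi$ is multiplicative, and the polynomials in $L$ are weak-$*$ dense \cite{DP}. A row contraction $Z$ is \emph{pure} if $\sum_{|w|=m}Z_wZ_w^*\to0$ strongly. In that case Popescu's functional calculus \cite{Pop1,Pop2} gives a unique unital, weak-$*$ continuous homomorphism $f\mapsto f(Z)$ on $\Ln$ with $L_i\mapsto Z_i$, and it is completely contractive.

Suppose that $\|Z\|<1$ and that $Z$ acts on a finite-dimensional space $E$. Then $\sum_{|w|=m}\|Z_w\|^2\leq\|Z\|^{2m}\dim E$, so $f(Z)=\sum_wf_wZ_w$ converges absolutely. Grouping the terms by degree and using the Cauchy--Schwarz inequality gives
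\begin{equation}\label{strict}
\|f(Z)\|\leq(1-\|Z\|^2)^{-1/2}\,\|f\|_2 .
\end{equation}
For $\zeta\in E$ we put $Q(Z,\zeta)=\sum_w(Z_w\zeta)(Z_w\zeta)^*$. This operator satisfies
\begin{equation}\label{stein}
Q(Z,\zeta)-\sum_iZ_i\,Q(Z,\zeta)\,Z_i^*=\zeta\zeta^* .
\end{equation}

\begin{defn}\label{queuedefn}
Let $N,\ell\geq1$ and $d=n^\ell$. For $0\leq j<2N$, let $E_j$ be the Hilbert space with orthonormal basis
\[
\{e_{j,v}: v\in\fn,\ |v|=\ell+\min(j,2N-j)\}.
\]
The index $j$ is read modulo $2N$. On $E=\bigoplus_jE_j$ define $V=(V_1,\ldots,V_n)$ by
\[
\begin{array}{rcll}
V_i\,e_{j,v}&=&e_{j+1,iv}&\quad\text{for }0\leq j<N,\\[2pt]
V_i\,e_{j,va}&=&n^{-1/2}\,\delta_{i,a}\,e_{j+1,v}&\quad\text{for }N\leq j<2N,
\end{array}
\]
where $a$ is a letter. The \emph{queue shift} with parameters $N,\ell$ is $G=rV$, where $r=(1-d^{-3/2})^{1/2}$.
\end{defn}

\begin{notes}
{\bf ($\mathbf{i}$)} The word $v$ may be regarded as a queue. For $N$ steps letters are \emph{written} on its left, and for the next $N$ steps letters are \emph{read} off its right. Like the shifts of \cite{Kribs}, $G$ moves basis vectors along the weighted and labelled edges of a graph. Here the graph is finite.

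\noindent{\bf ($\mathbf{ii}$)} We write $d_j=\dim E_j$, so that $d=d_0\leq d_j\leq n^Nd$. We also put
\[
\Theta(X)=\sum_iV_iXV_i^*\qquad\text{and}\qquad m_0=2N(\ell+1).
\]

\noindent{\bf ($\mathbf{iii}$)} In this section, limits are taken as $\ell\to\infty$ with $N$ fixed. We often use the inequality $1-r^{2m}\leq md^{-3/2}$. It shows, for example, that $r^{2m_0}\to1$.
\end{notes}

\begin{prop}\label{basic}
The tuple $V$ has the following properties.
\begin{itemize}
\item[$(i)$] $\Theta(I)=I$ and $\sum_{|w|=2N}V_w^*V_w=I$. In particular $\|G\|=r$.
\item[$(ii)$] If $X\in\B(E_j)$ and $m\geq m_0$, then $\Theta^m(X)=d_j^{-1}\tr(X)\,I_{E_{j+m}}$.
\item[$(iii)$] For every $c\geq1$, $\ \sum_{|w|=2Nc}|\tr(V_w|_{E_0})|^2=1$.
\end{itemize}
\end{prop}

\Prf
Identify each $E_j$ with a tensor power of $\mathbb{C}^n$. The map $\Theta$ takes $\B(E_j)$ to $\B(E_{j+1})$. In a writing step it is $X\mapsto I_n\otimes X$, and in a reading step it is the normalized partial trace over the rightmost factor. Hence $\Theta(I_{E_j})=I_{E_{j+1}}$. In both kinds of step, $\sum_iV_i^*V_i$ is the scalar $d_{j+1}/d_j$ on $E_j$. The product of these scalars over a full cycle is $1$, which proves $(i)$.

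Any $m_0$ consecutive steps include $N(\ell+1)\geq\ell+N$ reading steps. These trace out all the factors on which $X$ originally acted. This proves $(ii)$.

Let $\Theta_0$ be the restriction of $\Theta^{2N}$ to $\B(E_0)$. It fixes $I_{E_0}$, and $\Theta_0^{\ell+1}$ has rank one by $(ii)$. So its eigenvalues are $1,0,\ldots,0$, and $\Theta_0^c$ has trace $1$. Since the linear map $X\mapsto AXA^*$ has trace $|\tr A|^2$, this is $(iii)$.
\bx

The first estimate says that $G$ sees the initial part of Fock space. Let $\P_N=\operatorname{span}\{\xi_w:|w|\leq N\}$, and let $f^{[N]}$ be the compression of $f$ to $\P_N$.

\begin{prop}\label{norming}
There are unital completely positive maps $\Omega:\B(E)\to\B(\P_N)$ such that
\[
\sup\big\{\|\Omega(f(G))-f^{[N]}\|: f\in\Ln,\ \|f\|\leq1\big\}\longrightarrow0 .
\]
\end{prop}

\Prf
The map $W(\xi_v\otimes x)=V_vx$ is an isometry of $\P_N\otimes E_0$ into $E$. Put $\Omega(X)=(\mathrm{id}\otimes d^{-1}\tr)(W^*XW)$. Fix words $u,v$ of length at most $N$. Then
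\[
(\Omega(V_w)\xi_v,\xi_u)=d^{-1}\tr\big(P_{E_0}V_u^*V_{wv}|_{E_0}\big).
\]
This vanishes unless $|wv|=|u|+2Nc$ for some $c\geq0$. In that case write $wv=u'w'$ with $|u'|=|u|$. The operator $V_{w'}$ maps $E_0$ into itself, and $V_u^*V_{u'}=\delta_{u,u'}I$ on $E_0$. So the entry equals $\delta_{u,u'}\,d^{-1}\tr(V_{w'}|_{E_0})$.

Now let $\|f\|\leq1$ and expand $f(G)=\sum_wf_wr^{|w|}V_w$. There is a term with $c=0$ only if $u=wv$, and it contributes $r^{|w|}f_w$. Thus the contribution of $c=0$ is within $Nd^{-3/2}$ of $(f\xi_v,\xi_u)$.

For $c\geq1$ we have $|w|\geq2Nc-N\geq Nc$, and $w'$ determines $w$ through $wv=uw'$. By the Cauchy--Schwarz inequality and Proposition~\ref{basic}$(iii)$, these terms contribute at most
\[
\frac{\|f\|_2}{d}\Big(\sum_{c\geq1}r^{2Nc}\Big)^{1/2}\leq\frac{1}{d\,(1-r^2)^{1/2}}=d^{-1/4}.
\]
Both errors tend to $0$, and $\dim\P_N$ is fixed.
\bx

The second estimate points the other way. Any few vectors can be nearly annihilated by a contraction in $\Ln$ whose value at the origin is close to $1$.

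\begin{prop}\label{kill}
Let $0<\eps<1$. For all sufficiently large $\ell$ the following holds. Given $x_1,\ldots,x_N\in E$, there is $h\in\Ln$ with
\[
\|h\|\leq1,\qquad 1-\eps\leq h(0)\leq1,\qquad \|h(G)x_s\|\leq\eps\|x_s\|\quad(1\leq s\leq N).
\]
\end{prop}

\Prf
Put $t=\eps/(2N^2)$. We first treat one unit vector $x$ lying in one of the spaces $E_j$. The operator
\[
C=r^{2N}\sum_{|w|=2N}L_w\otimes V_w
\]
on $\F\otimes E$ has norm $r^{2N}<1$ by Proposition~\ref{basic}$(i)$. Hence $(I-C)^{-1}$ has positive real part. Let $\bar x$ be the coordinatewise conjugate of $x$. The matrices $V_w$ are real, so the compression of $(I-C)^{-1}$ to $\F\otimes\bar x$ is
\[
g=\sum_{c\geq0}r^{2Nc}\sum_{|w|=2Nc}(x,V_wx)\,L_w .
\]
Thus $g\in\Ln$, $\operatorname{Re}g\geq0$ and $g(0)=1$.

Put $h=(I+tg)^{-1}$. The spectrum of $g$ lies in the closed right half plane, so $h$ is a norm limit of polynomials in $g$. Therefore $h\in\Ln$, and we have $\|h\|\leq1$ and $h(0)=(1+t)^{-1}$. The operator $g(G)$ maps each of $E_0,\ldots,E_{2N-1}$ into itself, and hence so does $h(G)$.

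Next we compute
\[
g(G)x=\sum_{c\geq0}r^{4Nc}\sum_{|w|=2Nc}(x,V_wx)V_wx=\sum_{c\geq0}r^{4Nc}\,\Theta^{2Nc}(xx^*)\,x .
\]
Each term with $c\leq\ell$ has norm at most $1$, because $\Theta$ is unital and positive. For $c>\ell$, Proposition~\ref{basic}$(ii)$ gives $\Theta^{2Nc}(xx^*)x=x/d_j$. So $g(G)x=\kappa x+y$, where $\|y\|\leq\ell+1$ and, for large $\ell$,
\[
\kappa=\frac{r^{2m_0}}{d_j(1-r^{4N})}\geq\frac{\sqrt d}{4Nn^N}.
\]
Applying $h(G)$ to $(I+tg(G))x$ gives $x=(1+t\kappa)h(G)x+t\,h(G)y$. Hence
\[
\|h(G)x\|\leq\frac{1+t(\ell+1)}{1+t\kappa}\leq4Nn^N\,\frac{t^{-1}+\ell+1}{n^{\ell/2}} .
\]
For large $\ell$ this is at most $\eps$, whatever $j$ and $x$ are.

In general, list the components of $x_1,\ldots,x_N$ in the spaces $E_j$ as $z_1,\ldots,z_M$, where $M=2N^2$. Choose $h_1,\ldots,h_M$ in turn, taking $h_p$ to be the function constructed above for the normalization of $(h_{p-1}\cdots h_1)(G)z_p$. This vector lies in a single $E_j$; if it is zero, take $h_p=I$. Then $h=h_M\cdots h_1$ is a contraction with $\|h(G)z_p\|\leq\eps\|z_p\|$ for all $p$. Since $h(G)$ is block diagonal, $\|h(G)x_s\|\leq\eps\|x_s\|$. Finally, $1\geq h(0)\geq(1+t)^{-M}\geq1-\eps$.
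\bx

The last estimate is needed only to make the defect have rank one.

\begin{prop}\label{vector}
There are vectors $\eta\in E$ with $\|\eta\|\to0$ and $\|Q(G,\eta)-I\|\to0$.
\end{prop}

\Prf
Take $\eta\in E_0$ with $\|\eta\|^2=d(1-r^{4N})\leq2Nd^{-1/2}$. We have $Q(G,\eta)=\sum_mr^{2m}\Theta^m(\eta\eta^*)$. The terms with $m<m_0$ have total norm at most $m_0\|\eta\|^2$, which tends to $0$. By Proposition~\ref{basic}$(ii)$, the sum of the remaining terms acts on $E_j$ as the scalar
\[
\frac{\|\eta\|^2}{d}\cdot\frac{r^{2(m_0+j)}}{1-r^{4N}}=r^{2(m_0+j)},
\]
which tends to $1$.
\bx

\section{Main Results}\label{S:main}

\begin{thm}\label{main}
For every $n\geq2$ there is an infinite-dimensional subspace $\H$ of $\F$, invariant for $L_1^*,\ldots,L_n^*$, such that the row contraction $T_i=P_\H L_i|_\H$ has the following properties.
\begin{itemize}
\item[$(i)$] The map $f\mapsto f(T)=P_\H f|_\H$ is a complete isometry and a weak-$*$ homeomorphism of $\Ln$ onto $\fA_T$. It remains completely isometric modulo the compact operators.
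\item[$(ii)$] The algebra $\fA_T$ is dense in $\B(\H)$ for the strong operator topology.
\end{itemize}
In particular, $T$ has no non-trivial joint invariant subspace.
\end{thm}

\Prf
We join a sequence of queue shifts by very small perturbations. By induction we construct finite-dimensional spaces $\K_1\subset\K_2\subset\cdots$, vectors $\zeta_k\in\K_k$, and tuples $Z^{(k)}$ on $\K_k$ with $\|Z^{(k)}\|<1$ which generate $\B(\K_k)$ as a unital algebra. Begin with $\K_1=\mathbb{C}$, $Z^{(1)}=0$ and $\zeta_1=1$, and put $R_0=1$.

Suppose stage $k$ has been reached. Choose
\[
R_k\geq\max\big\{R_{k-1},\ \|\zeta_k\|,\ (1-\|Z^{(k)}\|)^{-1}\big\}
\]
so large that every contraction on $\K_k$ equals $f(Z^{(k)})$ for some polynomial $f$ with $\|f\|\leq R_k$. Put $\eps_k=10^{-k}R_k^{-3}$.

Let $G^{(k)}$, acting on $E^{(k)}$, be a queue shift with $N=k$. We take $\ell$ so large that
\begin{itemize}
\item[(a)] the supremum in Proposition~\ref{norming} is at most $\eps_k$;
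\item[(b)] the conclusion of Proposition~\ref{kill} holds with $\eps=\eps_k$;
\item[(c)] some $\eta_k\in E^{(k)}$ has $\|\eta_k\|\leq\eps_k$ and $\|Q(G^{(k)},\eta_k)-I\|\leq\eps_k$.
\end{itemize}
Put $\K_{k+1}=\K_k\oplus E^{(k)}$ and $\zeta_{k+1}=\zeta_k\oplus\eta_k$.

Since $n\geq2$, the tuples that fail to generate $\B(\K_{k+1})$ form a proper algebraic subset of $\B(\K_{k+1})^n$. So there are generating tuples arbitrarily close to $Z^{(k)}\oplus G^{(k)}$. We choose one, $Z^{(k+1)}$, with $\|Z^{(k+1)}\|<1$ and
\begin{gather}
\sum_w\big\|Z^{(k+1)}_w-Z^{(k)}_w\oplus G^{(k)}_w\big\|^2\leq\eps_k^2,\label{close}\\
\big\|Q(Z^{(k+1)},\zeta_{k+1})-Q(Z^{(k)}\oplus G^{(k)},\zeta_{k+1})\big\|\leq\eps_k.\label{closeQ}
\end{gather}
This is possible because the series involved converge uniformly near $Z^{(k)}\oplus G^{(k)}$. The induction is complete. Note that $\eps_k$ decreases and that $\sum_{j\geq k}\eps_j\leq2\eps_k$.

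Let $\K=\K_1\oplus\bigoplus_jE^{(j)}$, and let $P_k$ be the projection onto $\K_k$. Define pure row contractions on $\K$ by
\[
Y^{(k)}=Z^{(k)}\oplus G^{(k)}\oplus G^{(k+1)}\oplus\cdots .
\]
By \eqref{close} they converge in norm to a row contraction $Z$. We establish the properties of $Z$ in three lemmas.

\begin{lem}\label{limit}
The tuple $Z$ is pure, and for all $f\in\Ln$ and $k\geq1$,
\begin{equation}\label{approx}
\|f(Z)-f(Y^{(k)})\|\leq2\eps_k\|f\| .
\end{equation}
For every matrix $F$ over $\Ln$, the essential norm of $F(Z)$ is $\|F\|$.
\end{lem}

\Prf
By \eqref{close} and Minkowski's inequality, $\sum_w\|Z_w-Y^{(k)}_w\|^2\leq4\eps_k^2$. Hence for a unit vector $x$,
\[
\Big(\sum_{|w|=m}\|Z_w^*x\|^2\Big)^{1/2}\leq\Big(\sum_{|w|=m}\|(Y^{(k)}_w)^*x\|^2\Big)^{1/2}+2\eps_k .
\]
Letting $m\to\infty$ and then $k\to\infty$ shows that $Z$ is pure.

By \eqref{close} again, $f(Y^{(k+1)})-f(Y^{(k)})$ has finite rank and norm at most $\eps_k\|f\|_2$. So the maps $f\mapsto f(Y^{(k)})$ converge in norm. Their limit is weak-$*$ continuous and agrees with $f\mapsto f(Z)$ on polynomials, hence on $\Ln$. This gives \eqref{approx}. It also shows that $f(Z)-f(Y^{(1)})$ is compact.

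If $F$ is an $s\times s$ matrix over $\Ln$, the essential norm of $F(Z)$ is therefore $\limsup_k\|F(G^{(k)})\|$. The maps $\Omega$ are completely contractive, so (a) gives
\[
\|F\|\geq\|F(G^{(k)})\|\geq\|F^{[k]}\|-s\,\eps_k\|F\| .
\]
The right side tends to $\|F\|$.
\bx

\begin{lem}\label{dense}
The algebra $\{f(Z):f\in\Ln\}$ is strongly dense in $\B(\K)$.
\end{lem}

\Prf
Fix a contraction $X\in\B(\K)$ and unit vectors $x_1,\ldots,x_s$, and let $k\geq s$. Choose $p>k$ with $\|(I-P_p)x_i\|\leq\eps_k$ for all $i$. Write $x_i^{(j)}$ for the component of $x_i$ in $E^{(j)}$.

For $j=k,\ldots,p-1$ in turn, let $h_j$ be the contraction given by (b) for the $s\leq j$ vectors $(h_{j-1}\cdots h_k)(G^{(j)})\,x_i^{(j)}$. Put $h=h_{p-1}\cdots h_k$. Then $\|h\|\leq1$, and $\|h(G^{(j)})x_i^{(j)}\|\leq\eps_k\|x_i^{(j)}\|$ for $k\leq j<p$. Hence
\[
\|h(Y^{(k)})(I-P_k)x_i\|\leq2\eps_k .
\]
Moreover $h(0)\geq1-2\eps_k$, so $\|h-I\|_2^2\leq2-2h(0)\leq4\eps_k$. By \eqref{strict}, $\|h(Z^{(k)})-I\|\leq2(\eps_kR_k)^{1/2}$. Altogether,
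\[
\|h(Y^{(k)})x_i-P_kx_i\|\leq2\eps_k+2(\eps_kR_k)^{1/2}.
\]

Now choose $f$ with $\|f\|\leq R_k$ and $f(Z^{(k)})=P_kX|_{\K_k}$. Then $f(Y^{(k)})P_kx_i=P_kXP_kx_i$. Applying \eqref{approx} to $fh$, we obtain
\[
\|(fh)(Z)x_i-P_kXP_kx_i\|\leq R_k\big(4\eps_k+2(\eps_kR_k)^{1/2}\big)\leq6\cdot10^{-k/2}.
\]
Since $P_kXP_kx_i\to Xx_i$, the lemma follows.
\bx

\begin{lem}\label{rankone}
There are a positive invertible $Q\in\B(\K)$ and a vector $\zeta\in\K$ such that $Q-I$ is compact and $Q-\sum_iZ_iQZ_i^*=\zeta\zeta^*$.
\end{lem}

\Prf
Let $Q_k=Q(Z^{(k)},\zeta_k)\oplus I$ on $\K_k\oplus\K_k^\perp$, so that $Q_1=I$. The operator $Q(Z^{(k)}\oplus G^{(k)},\zeta_{k+1})$ has diagonal blocks $Q(Z^{(k)},\zeta_k)$ and $Q(G^{(k)},\eta_k)$. Its off-diagonal block is $\sum_w(Z^{(k)}_w\zeta_k)(G^{(k)}_w\eta_k)^*$. The terms with $|w|=m$ form the product of a row of norm at most $\|Z^{(k)}\|^m\|\zeta_k\|$ and a column of norm at most $\|\eta_k\|$. So this block has norm at most $R_k^2\eps_k\leq10^{-k}$.

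With (c) and \eqref{closeQ}, this gives $\|Q_{k+1}-Q_k\|\leq3\cdot10^{-k}$. Hence $Q_k$ converges in norm to a positive operator $Q$, with $Q-I$ compact and $\|Q-I\|\leq1/3$. The vectors $\zeta_k$ converge to some $\zeta$. By \eqref{stein},
\[
P_kQ_k-\sum_iY_i^{(k)}P_kQ_k\,(Y_i^{(k)})^*=\zeta_k\zeta_k^* ,
\]
and the required identity is the strong limit of these.
\bx

To finish the proof, put $T_i=Q^{-1/2}Z_iQ^{1/2}$ and $\zeta'=Q^{-1/2}\zeta$. Then $I-\sum_iT_iT_i^*=\zeta'\zeta'^*$, so $T$ is a row contraction. It is pure because
\[
\sum_{|w|=m}T_wT_w^*\leq\|Q\|\,Q^{-1/2}\Big(\sum_{|w|=m}Z_wZ_w^*\Big)Q^{-1/2}.
\]
By uniqueness of the functional calculus, $f(T)=Q^{-1/2}f(Z)Q^{1/2}$. So Lemma~\ref{dense} gives $(ii)$.

Since $Q-I$ is compact, $f(T)-f(Z)$ is compact. For a matrix $F$ over $\Ln$, Lemma~\ref{limit} now shows that $F(T)$ has essential norm $\|F\|$. We also have $\|F(T)\|\leq\|F\|$. So the calculus is completely isometric, and the Krein--\v Smulian theorem gives the rest of $(i)$.

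Finally, consider the map $x\mapsto\sum_w(x,T_w\zeta')\,\xi_w$ from $\K$ to $\F$. The series for the square of its norm telescopes, and purity shows that the map is an isometry. It intertwines $T_i^*$ with $L_i^*$. We take $\H$ to be its range. This completes the proof of Theorem~\ref{main}.
\bx

\begin{cor}\label{consequences}
Let $\H$ and $T$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[$(i)$] The algebra $\fA_T$ is weak-$*$ closed and \wot-dense in $\B(\H)$. It contains no nonzero compact operators, no zero divisors and no non-trivial idempotents.
\item[$(ii)$] The weak-$*$ continuous functional $f(T)\mapsto f(0)$ on $\fA_T$ is not a finite sum of vector functionals.
\item[$(iii)$] The subspace $\H^\perp$ is a maximal proper invariant subspace for $\Ln$, and it has infinite codimension.
\end{itemize}
\end{cor}

\Prf
Norm and essential norm agree on $\fA_T$. Comparing terms of lowest degree shows that $\Ln$ has no zero divisors, and hence no non-trivial idempotents. This proves $(i)$.

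A finite sum of vector functionals is \wot-continuous on $\B(\H)$. If it were unital and multiplicative on $\fA_T$, then by density and separate continuity of multiplication it would be a character of $\B(\H)$. There are none, so $(ii)$ holds.

If $\mathcal{M}\supseteq\H^\perp$ is invariant for $\Ln$, then $\mathcal{M}\ominus\H^\perp$ is invariant for $T$. This proves $(iii)$.
\bx

\begin{rem}
For $n=1$, Beurling's theorem shows that compression to a proper co-invariant subspace of $H^2$ is never injective on $H^\infty$, and that maximal invariant subspaces have codimension one.

The queue shifts give a similar contrast in function theory. For a queue shift, $\tr(I-\sum_iG_iG_i^*)\leq2Nn^Nd^{-1/2}$. So the points $G^{(k)}$ of the open row ball may be chosen with summable defect traces. In one variable this is the Blaschke condition, and it forces a nonzero bounded function to vanish at all of the points. Here, instead, $\|f(G^{(k)})\|\to\|f\|$ for every $f\in\Ln$.
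\end{rem}

\section{Bilateral Examples}\label{S:examples}

We now return to the shifts of \cite{Kribs}. Let $\omega=i_1i_2\cdots$ be an infinite word, and put $\omega_m=i_1\cdots i_m$. Let $\fom$ be the set of elements $v\omega_m^{-1}$ of the free group, where $v\in\fn$ and $m\geq0$. Given bounded weights $\Lambda=\{\lambda_u\}_{u\in\fom}$ with $\lambda_u>0$, the bilateral weighted shift on $\ell^2(\fom)$ is defined by $T_i\xi_u=\lambda_{iu}\xi_{iu}$. The unital \wot-closed algebra it generates is $\fS$.

The set $\fom$ is a tree in which each vertex has exactly one parent. We call $\fn u$ the \emph{cone} of $u$, and we write $T_w\xi_u=\lambda(w,u)\xi_{wu}$. Recall that a unital \wot-closed algebra $\fA$ is \emph{reflexive} if it contains every operator $B$ for which
\[
\beta(B):=\sup_{\|x\|=1}\dist(Bx,\fA x)
\]
is zero. It is \emph{hyper-reflexive} if $\dist(B,\fA)\leq C\beta(B)$ for some constant $C$ and all $B$. Kribs asked when $\fS$ has these properties. On a tree, nothing like Theorem~\ref{main} can happen.

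\begin{thm}\label{reflexive}
If $n\geq2$, then $\fS$ is reflexive for every $\omega$ and every $\Lambda$.
\end{thm}

\Prf
Suppose $\beta(B)=0$. Then $B\xi_u$ is supported on the cone of $u$. Put $b(w,u)=(B\xi_u,\xi_{wu})/\lambda(w,u)$.

Let $u$ and $v$ have disjoint cones. The continuous functional
\[
x\longmapsto\frac{(x,\xi_{wu})}{\lambda(w,u)}-\frac{(x,\xi_{wv})}{\lambda(w,v)}
\]
vanishes on $T_{w'}(\xi_u+\xi_v)$ for every word $w'$. So it vanishes on $B(\xi_u+\xi_v)$, which says that $b(w,u)=b(w,v)$. Any two vertices lie in the cone of some $\omega_m^{-1}$, and this is disjoint from the cone of $j\omega_{m+1}^{-1}$ when $j\neq i_{m+1}$. Hence $b(w,u)=b_w$ does not depend on $u$.

For $z\in\mathbb{T}$, define a unitary by $U_z\xi_{v\omega_m^{-1}}=z^{|v|-m}\xi_{v\omega_m^{-1}}$. The Fej\'er means at $z=1$ of the function $z\mapsto U_zBU_z^*$ converge to $B$ in the weak operator topology. Testing on basis vectors shows that they are the polynomials $\sum_{|w|<k}(1-|w|/k)\,b_wT_w$. Thus $B\in\fS$.
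\bx

The unweighted shift is a row isometry, so it is hyper-reflexive by \cite{FK}. An arbitrarily small change in the weights can destroy this. As in the examples of Kraus and Larson \cite{KL}, the obstruction is that the algebra contains better and better approximations to a non-reflexive one.

\begin{eg}\label{nothyper}
Let $0<\rho<1$ and let $\omega$ be arbitrary. We give weights with values in $\{\rho,1\}$ for which $\fS$ is not hyper-reflexive.

For $k\geq1$ consider the words $w_k=2^k1^k2^k$ and the vertices $a_k=12^k$. The cones of the $a_k$ are pairwise disjoint. Let $\Sigma_k$ be the segment consisting of the vertices $va_k$, where $v$ is a nonempty suffix of $w_k^2$. Put $\lambda_u=1$ on $\bigcup_k\Sigma_k$, and $\lambda_u=\rho$ elsewhere.

Fix $k$, and write $a=a_k$, $b=w_ka$ and $c=w_kb$. We claim that $\lambda(w_k,u)\leq\rho^k$ unless $u\in\{a,b\}$. The path from $u$ to $w_ku$ has $3k$ vertices after $u$. Those of weight $1$ are consecutive and lie in a single $\Sigma_j$. If they include positions $k$ through $2k+1$, then $21^k2$ occurs in $w_j^2$. This forces $j=k$ and $u\in\{a,b\}$. Otherwise the first $k$ or the last $k$ vertices all have weight $\rho$, and the claim follows.

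Put $J=\xi_b\xi_a^*+\xi_c\xi_b^*$. By the claim, $\|T_{w_k}-J\|\leq\rho^k$, and so $\|T_{w_k}^2-J^2\|\leq2\rho^k$. Let $B=\xi_b\xi_a^*$. Given a unit vector $x$, put $s=(x,\xi_a)$ and $t=(x,\xi_b)$. If $|s|\leq\rho^{k/2}$, then $\|Bx\|\leq\rho^{k/2}$. Otherwise $Bx=(J-ts^{-1}J^2)x$, which is within $3\rho^{k/2}$ of $(T_{w_k}-ts^{-1}T_{w_k}^2)x$. Thus $\beta(B)\leq3\rho^{k/2}$.

On the other hand, every $A\in\fS$ satisfies $(A\xi_a,\xi_b)=(A\xi_b,\xi_c)$, since this holds for each $T_w$. For $B$ these two entries are $1$ and $0$, so $\dist(B,\fS)\geq1/2$. As $k$ is arbitrary, $\fS$ is not hyper-reflexive.
\end{eg}

\subsection{Concluding Remarks and Open Problems}

The algebra in Theorem~\ref{main} is closed in the weak-$*$ topology only. We do not know whether a transitive copy of $\Ln$ can be closed in both topologies.

\begin{prob}
Is there a row contraction with an isometric functional calculus for which $\fA_T$ is \wot-closed and has no non-trivial invariant subspace?
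\end{prob}

The reading steps of a queue shift are far from isometric, and the construction depends on this. Kennedy's theorem may still hold for tuples that stay closer to row isometries, as the shifts of \cite{Kribs} do when their weights are bounded below.

\begin{prob}
Suppose that $T$ has an isometric functional calculus and that the row operator $[T_1\ \cdots\ T_n]$ is bounded below. Must $T$ have a non-trivial invariant subspace?
\end{prob}

Theorem~\ref{reflexive} settles the first half of Kribs's question. For the second half, Example~\ref{nothyper} shows only that the answer depends on the weights.

\begin{prob}
For which weights is $\fS$ hyper-reflexive?
\end{prob}

\end{document}
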